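# Design-Based Inference with AI Models That Have Read the Study

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study prediction-powered inference when the AI model may have been trained on published results from the sample being analyzed. A known Riesz representer then no longer guarantees valid inference, and the analyst cannot undo the training by cross-fitting. We construct confidence intervals that are asymptotically valid for every model trained on a known release of estimates and unlinked records. The predictions need not converge, and the model may use what it has read adversarially. Without leakage, predictions reduce variance by an arithmetic mean of squared canonical correlations. Our intervals can attain the corresponding harmonic mean. This price is exact in a Gaussian experiment with $T$ labels and $k\to\infty$ published subgroup means. For $k=o(T/\log T)$, the harmonic mean is attained and no valid interval improves on it, even when the model has in fact read nothing. Once $k$ exceeds a constant multiple of $T/\log T$, the entire gain can disappear.

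## 1. Introduction

We ask whether an AI model can sharpen inference on a study whose results it has already read. The question arises whenever a recent language model is applied to an older experiment or survey. The analyst can usually find out what was published, but cannot retrain the model or learn what it did with that information.

Our starting point is the framework of Chernozhukov, Li, Ni, Hortaçsu and Zhang (2026). Labeled observations $(Y,X)$ have law $P$ and regression function $\gamma_0$. The target is a linear functional $\theta_0=\mathbb E_Q\,m(Z,\gamma_0)$, such as a mean or a treatment effect, and the design supplies its Riesz representer $\alpha_0$. Their estimator

$$\hat\theta(f)=\mathbb E_Q\,m(Z,f)+\frac1T\sum_{t=1}^T\alpha_0(X_t)\{Y_t-f(X_t)\}\tag{1}$$

is unbiased for any predictor $f$ that is independent of the labeled sample. They close by noting that their language model was trained after the results of their trial became public. Their resampling experiment draws labels after the predictions are fixed, so its coverage figures are unaffected. An analysis of the original sample has no such protection.

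We show that validity can be restored, and we determine the cost. Published statistics reveal the sampling error along certain directions. A model that has read them can bias (1) by changing how its predictions correlate with those directions. We therefore recombine its predictions until these correlations follow a pattern that the model cannot choose. We call this *reverse calibration*.

The cost depends on the squared canonical correlations between the predictions and the published statistics. Let $A$ and $H$ be their arithmetic and harmonic means, with weights defined in Section 3. Table 1 summarizes the results.

**Table 1.** Fraction of variance that a valid interval can remove.

| What the model may have read | Variance reduction | Result |
|---|---|---|
| Nothing | $A$ | Proposition 1 |
| Any fixed release of estimates and unlinked records | $H$ is attainable | Theorem 2 |
| $k\to\infty$ subgroup means, $k=o(T/\log T)$ | exactly $H$ | Theorem 3(i) |
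| $k\ge CT/\log T$ subgroup means | can be $0$ | Theorem 3(ii) |

Prediction-powered inference (Angelopoulos et al., 2023) and its cross-fitted versions require that the analyst control the training data. Ludwig, Mullainathan and Rambachan (2024) identify training leakage as a central threat to empirical work with language models and give advice on avoiding it. We know of no earlier efficiency theory for the case in which it cannot be avoided. Appendix A discusses the literature and the ideas that we borrow.

Section 2 describes the release and gives a condition under which the usual interval survives. Section 3 constructs an interval that needs no such condition. Section 4 establishes the limits of all procedures. Proofs are in the appendices.

## 2. Framework: Known Design and a Known Release

### 2.1 Setup: baseline and controls

Observations $O_t$ are independent draws from a fixed law $P$ on a standard Borel space. Each contains $(Y_t,X_t)$ and possibly other outcomes. We split them into a main sample of size $T$ and a pilot of size $T_0$, with $T_0\to\infty$ and $T_0=o(T)$. The two sample averages are $\mathbb P_T$ and $\mathbb P_0$, and $\mathbb G:=\sqrt T(\mathbb P_T-P)$. Norms and inner products are those of $L^2(P)$ unless indicated otherwise.

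The representer satisfies $\mathbb E_Q\,m(Z,u)=\mathbb E_P\,\alpha_0(X)u(X)$. We treat the left side as computable, which corresponds to plentiful target observations. For an average treatment effect it is zero whenever $u$ depends only on baseline covariates.

Fix a predictor $f_0$ chosen before the study, possibly zero. The *baseline estimator* is

$$\hat\theta_0:=\hat\theta(f_0)=\theta_0+\sigma\,\mathbb P_T\varphi_0 ,$$

where $\varphi_0$ is the standardized weighted residual and $0<\sigma<\infty$. Adding $u$ to the predictor gives

$$\hat\theta(f_0+u)=\hat\theta_0-\mathbb P_Th,\qquad h:=\alpha_0u-\mathbb E_Q\,m(Z,u).$$

We call $h$ a *control*. It is a known function of $x$ with mean zero under $P$.

### 2.2 What the model may have read

**Assumption 1 (Release).** The release consists of two parts, either of which may be absent.

(a) *Records.* A variable $V_t=v(O_t)$ is public for every observation in both samples. The law of $(X,V)$ has a square-integrable density $K$ with respect to $P_X\otimes P_V$.

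(b) *Estimates.* A fixed number of statistics $S_j=s_j+\mathbb P_T\varphi_j+o_{\mathbb P}(T^{-1/2})$, $j=1,\dots,k$, are public. Each score $\varphi_j\in L^2(P)$ is nonzero and has mean zero. Each statistic is rounded to a deterministic grid of mesh at least $\delta/\sqrt T$, for a fixed $\delta>0$.

Part (a) limits how well a prompt can be linked to a record. It holds when $V$ takes finitely many values. It also holds when $V$ lists a treatment arm, a subgroup and a bounded outcome with a bounded conditional density. It then covers every analysis of these variables, however nonlinear or selectively reported. Part (b) covers regression tables and balance checks that use other variables.

**Assumption 2 (Model).** The model supplies controls $h_1,\dots,h_d$ bounded by a constant $B$, with $\log d=o(T_0)$. They are jointly measurable functions of $x$, the release, and a seed independent of the data.

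The training rule is otherwise arbitrary. It may change with $T$ and may depend on $P$, so the model may know the sampling error of every published estimate.

The *public subspace* $\Phi$ is spanned by $\varphi_0,\dots,\varphi_k$ and the mean-zero square-integrable functions of $V$. Let $\Pi$ be the orthogonal projection onto $\Phi$.

### 2.3 When the usual interval remains valid

Let the model supply one control $h$, and let $e:=\sigma\varphi_0-h$ be the centered weighted residual. The scaled estimation error is

$$\mathbb Ge=\mathbb G(\Pi e)+\mathbb G(e-\Pi e).$$

The second term behaves like fresh Gaussian noise, whatever the model does. The first is exposed, because the model can choose $\Pi e$ after seeing the sampling errors.

**Theorem 1.** *Let Assumptions 1 and 2 hold with $d=1$, and let $\mathbb E_P\,\alpha_0^2\operatorname{Var}(Y\mid X)>0$. Suppose that $\Pi e/\lVert e\rVert$ converges in probability in $L^2(P)$ to a deterministic function. Then the estimator (1), centered at $\theta_0$ and divided by its usual standard error, converges to $\mathcal N(0,1)$.*

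Thus convergence of the predictor, as assumed by Chernozhukov et al. (2026), also protects against a fixed release. But one trained model offers no way to check that convergence, and Theorem 3(iii) shows that the protection is not uniform in the size of the release. We next enforce the property that we need.

## 3. Building the predictor by reverse calibration

### 3.1 Arithmetic and harmonic means

Call a control *reverse calibrated* if $\Pi h=\beta\varphi_0$ for some $\beta\ge0$. The model can then affect the public part of the residual only through a scalar.

When $V=Y$ and the target is a mean, this says that $\mathbb E[h(X)\mid Y]$ is affine in $Y$. Ordinary calibration conditions in the opposite direction. When only estimates are public, reverse calibration is an instrumental-variables regression of $\varphi_0$ on the controls, with the scores $\varphi_0,\dots,\varphi_k$ as instruments.

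Let $\mathcal S$ be the span of the controls. The singular value decomposition of $\Pi$ on $\mathcal S$ gives orthonormal $\tilde h_j\in\mathcal S$ and orthonormal $e_j\in\Phi$ with $\Pi\tilde h_j=\rho_je_j$ and $\rho_j>0$. Let $\nu$ put mass $\langle\varphi_0,e_j\rangle^2$ at $\rho_j$, and the remaining mass at $0$. Define

$$A:=\int\rho^2\,d\nu,\qquad H:=\Big(\int\rho^{-2}\,d\nu\Big)^{-1}\le A .\tag{2}$$

**Proposition 1.** *Holding the controls fixed, the largest fraction of the baseline variance removed by a member of $\mathcal S$ is $A$. The largest fraction removed by a reverse calibrated member is $H$. If $H>0$, the smallest solution $h^\circ\in\mathcal S$ of $\Pi h=\varphi_0$ has $\lVert h^\circ\rVert^2=1/H$.*

If only the baseline estimate is public, then $H=A$. If half the mass of $\nu$ has $\rho^2=0.15$ and half has $\rho^2=0.45$, then $A=0.30$ and $H=0.225$.

### 3.2 Fitting and inference

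Let $\mathcal H:=\{\sum_lb_lh_l:\sum_l|b_l|\le1\}$. Fix functions $w_1,w_2,\dots$ of $V$, bounded by $1$, whose span is dense in $L^2(P_V)$. Indicators of a countable generating algebra will do. Let $\hat\varphi_j$ be pilot estimates of the scores, and define

$$\hat D(h,\beta):=\sum_{j=0}^k\big|\mathbb P_0(h-\beta\hat\varphi_0)\hat\varphi_j\big|+\sum_{l\ge1}2^{-l}\big|\mathbb P_0(h-\beta\hat\varphi_0)w_l\big| .$$

For a tolerance $\tau_T$, let $(\hat h,\hat\beta)$ be a measurable solution of the convex program

$$\max_{h\in\mathcal H,\ 0\le\beta\le B}\ \beta\quad\text{subject to}\quad\hat D(h,\beta)\le\tau_T,\qquad\mathbb P_0(h-\beta\hat\varphi_0)^2\le1+\tau_T .\tag{3}$$

The pair $(0,0)$ is always feasible. Put $\hat s^2:=\mathbb P_0(\hat h-\hat\beta\hat\varphi_0)^2$, draw an independent $\xi\sim\mathcal N(0,1)$, and form

$$I:=\sqrt T\,\mathbb P_T\hat h+(1-\hat s^2)_+^{1/2}\,\xi .$$

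The artificial noise vanishes when the last constraint in (3) binds.

The analyst also specifies an anticipated gain $H_0\in[0,1)$. With $c_1:=\sqrt{1-H_0}$ and $c_2:=\sqrt{H_0}$, the standard error and the estimator are

$$\widehat{\mathrm{se}}:=\frac{\hat\sigma}{\sqrt T\,(c_1+c_2\hat\beta)},\qquad\hat\theta:=\hat\theta_0-\widehat{\mathrm{se}}\;c_2I .\tag{4}$$

**Theorem 2 (Validity for every model).** *Let Assumptions 1 and 2 hold. Suppose that $\hat\sigma\to\sigma$ and $\mathbb P_0(\hat\varphi_j-\varphi_j)^2\to0$ in probability, and that $\tau_T\to0$.*

*(i) For every sequence of models, $(\hat\theta-\theta_0)/\widehat{\mathrm{se}}\to\mathcal N(0,1)$ in distribution.*

*(ii) Let $\beta^\star$ be the largest $\beta$ for which some $h\in\mathcal H$ has $\Pi h=\beta\varphi_0$ and $\lVert h-\beta\varphi_0\rVert\le1$. If $\tau_T\to0$ slowly enough, at a rate that does not depend on the model, then $\mathbb P(\hat\beta\ge\beta^\star)\to1$. In particular, whenever $0<H<1$ and $\mathcal H$ contains $\sqrt{H/(1-H)}\,h^\circ$,*

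$$T\,\widehat{\mathrm{se}}^2\le\frac{\sigma^2(1-H)}{\big\{\sqrt{(1-H)(1-H_0)}+\sqrt{HH_0}\big\}^2}+o_{\mathbb P}(1).\tag{5}$$

The idea is that $U:=\mathbb G\varphi_0$ and $I-\hat\beta U$ are asymptotically independent standard normal variables for every model. The studentized error is a fixed combination of the two.

Part (i) needs no accuracy or convergence of the predictions, and it allows $H=0$. The denominator in (5) equals $1$ at $H_0=H$ and changes slowly. With $H_0=0.3$, the bound on the standard error is within 2% of its best value for every $H\in[0.15,0.45]$. With $H_0=0.3$ and useless predictions, the interval is about 20% longer than the baseline interval.

**Remark 1.** The proof allows a random $H_0$ that converges in probability to a constant below $1$. If $\hat\beta$ converges, one may therefore take $H_0=\hat\beta^2/(1+\hat\beta^2)$. The proof also uses $\hat\theta_0$ only through its first-order expansion. The baseline can thus be any asymptotically linear estimator, including one adjusted for covariates without the model.

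## 4. The price of publication

We now ask whether any procedure can beat the harmonic mean, and how large the release can be. Both questions have sharp answers in a Gaussian experiment.

There are $k$ equally large subgroups, and $n=T/k$ labels are drawn from each. In subgroup $c$,

$$Y=\mu_c+rW_1+\sqrt{1-r^2}\,W_3,\qquad r\in(0,1),$$

where $W_1,W_2,W_3$ are independent standard normal variables and $(W_1,W_2)$ are the covariates. The target is $\theta_0=k^{-1}\sum_c\mu_c$. The release is the table of the $k$ sample means.

A model chooses an accuracy $\rho_c\in[\rho_-,\rho_+]\subset(0,r)$ for each subgroup and outputs

$$g=(\rho_c/r)W_1+\sqrt{1-\rho_c^2/r^2}\;W_2 .$$

This prediction is standard normal and has correlation $\rho_c$ with $Y$. The choice may depend on the release, on $\mu$, and on a seed. We require only that the empirical law of the $\rho_c$ converge weakly in probability to a given law $\nu$. The *clean model* draws them independently from $\nu$ without reading the release. The $\rho_c$ are the canonical correlations between the subgroup predictions and the subgroup outcomes, so we define $A$ and $H$ by (2).

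The analyst knows $\nu$ and observes the labeled pairs $(Y,g)$ in each subgroup. Let $z$ be the normal 97.5% quantile. Call a variance $v$ *attainable* if some interval has both of the following properties:

- its limiting coverage is at least 95% along every sequence of means $\mu$ and models;
- under the clean model, along every sequence of means, its length is at most $2z\sqrt{v/T}$ with probability tending to $1$.

The labeled-only interval attains $v=1$.

**Theorem 3 (The price of publication).** *Let $T\to\infty$ and $k\to\infty$.*

*(i) If $k=o(T/\log T)$, the smallest attainable variance is $1-H$.*

*(ii) Suppose that $\nu$ dominates a positive multiple of Lebesgue measure on some subinterval of $(0,1/5]$. There is a constant $C$ such that, if $k\ge CT/\log T$, the smallest attainable variance is $1$.*

*(iii) For every $s\in\mathbb R$, there is a model under which the estimator (1), with the variance-minimizing predictor $\rho_cg$, satisfies*

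$$\sqrt T(\hat\theta-\theta_0)\to\mathcal N\big(-s(A-H),\,1-A\big).$$

*The models used in (iii) and in both lower bounds can be coupled to agree with the clean model in all but a vanishing fraction of subgroups.*

By (iii), the usual interval can have arbitrarily small coverage whenever $A>H$. By (i), the loss from $A$ to $H$ must be paid even when the model is clean. The condition in (ii) can be met by moving an arbitrarily small mass of $\nu$, so a very accurate model can become worthless at the threshold.

The logarithm has a simple source. Reverse calibration divides each prediction by $\rho_c$, and the bias in estimating $1/\rho_c$ accumulates over subgroups. That bias can be made exponentially small in $n$, which suffices when $n$ is much larger than $\log k$. Part (ii) shows that no other method avoids this requirement.

**Remark 2.** Access to raw covariates does not change the lower bounds when the covariates have no structure that the analyst can learn. Appendix D gives the reduction.

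## 5. Conclusion

A model that has read a study's results can still improve inference on that study, provided that the analyst knows what was released. The price is a harmonic mean in place of an arithmetic mean. With subgroup tables, the gain can vanish at about $T/\log T$ published means.

Several limits remain. Theorem 2 is uniform over models but holds for a fixed $P$ and a fixed form of release, and it gives up exact unbiasedness. The growing-release results concern the Gaussian experiment, and we do not determine the constant at the threshold. The lower bounds describe what can be guaranteed. They do not show that existing language models exploit what they read.

## Guide to the appendices

Appendix A reviews earlier work. Appendices B, C and D prove the results of Sections 2, 3 and 4, respectively.

## Appendix A. Related literature

The correction in (1) goes back to Robins, Rotnitzky and Zhao (1994). Its use with fitted predictors is studied by Mou, Wainwright and Bartlett (2022), Zrnic and Candès (2024), and Chernozhukov et al. (2026). Recent work extends cross-fitting to dependent designs (Lu et al., 2025; An et al., 2026) and to fits without a deterministic limit (Fava, 2026). These methods choose which observations each fit may see. In our problem the training has already happened.

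Russo and Zou (2016) bound selection bias by the information used in the selection. Such bounds grow with the release. We instead remove the bias by using the structure of the release. Conditioning on what has been revealed is the principle of selective inference (Fithian, Sun and Taylor, 2014).

The fixed weights in (4) are the inverse normal combination of Lehmacher and Wassmer (1999). Proschan and Hunsberger (1995) showed that weights chosen after a first stage can inflate the error rate. Equations of the form $\mathbb E[h(X)\mid Y]=Y$ appear in prevalence estimation (Rogan and Gladen, 1978) and label shift (Lipton, Wang and Smola, 2018). They are related to the bridge functions of Miao, Geng and Tchetgen Tchetgen (2018). Those papers use such equations for identification, whereas we use them against dependence between the predictor and the sample.

The limit experiment in Appendix D resembles the locally misspecified moment models of Armstrong and Kolesár (2021). The proof of Theorem 3(ii) adapts the moment-matching method of Lepski, Nemirovski and Spokoiny (1999) and Cai and Low (2011). Remark 2 uses the idea of an unlearnable random regression function from Robins and Ritov (1997).

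## Appendix B. Proofs for Section 2

Write $K_v:=K(\cdot,v)\in L^2(P_X)$. We always use the version $\mathbb E[h\mid V=v]=\langle h,K_v\rangle$, which is meaningful for random $h$.

Let $\varphi^\perp$ be a vector whose entries form an orthonormal basis of the finite-dimensional part of $\Phi$ orthogonal to functions of $V$. Then $\mathbb E[\varphi^\perp\mid V]=0$, and for mean-zero $h$,

$$\Pi h=\mathbb E[h\mid V]+\langle h,\varphi^\perp\rangle^\top\varphi^\perp .$$

Let $J$ be the vector of rounded estimates. Assumption 1(b) implies the following.

> (F) For every $\eta>0$, there are deterministic sets $\mathcal J_T$, of size bounded in $T$, with $\mathbb P(J\in\mathcal J_T)\ge1-\eta$.

Call a random function *admissible* if it is determined by the release, the seed and the pilot.

**Lemma 1.** *Let $b\in L^1(P)$.*

*(a) On either sample, the empirical means of $\mathbb E[u(X)b\mid V]$ and $\mathbb E[u(X)\mid V]^2$ converge in probability to their $P$-means, uniformly over $|u|\le1$.*

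*(b) Let $u_1,\dots,u_D$ be uniformly bounded functions of $x$. If they are determined by the release and the seed, and $\log D=o(T_0)$, then $\max_l|(\mathbb P_0-P)u_lb|=o_{\mathbb P}(1)$. If they are admissible and $D$ is fixed, the same holds for $\mathbb P_T$.*

**Proof.** By truncation, we may assume that $b$ is bounded.

For (a), we have $\mathbb E[ub\mid V]=\langle u,K_V\bar b(\cdot,V)\rangle$, where $\bar b(x,v):=\mathbb E[b\mid X=x,V=v]$. We also have $\mathbb E[u\mid V]^2=\langle u\otimes u,K_V\otimes K_V\rangle$. Both random kernels have integrable Hilbert norms, since $\mathbb E\lVert K_V\rVert^2<\infty$. The law of large numbers in Hilbert space proves (a).

For (b), fact (F) and a union bound allow us to fix the value of $J$ supplied to the functions. Condition on all records and the seed, and also on the pilot in the second case. The functions are then fixed and the observations being averaged are independent. Hoeffding's inequality shows that the empirical means of $u_lb-\mathbb E[u_lb\mid V]$ vanish uniformly in $l$. Part (a) handles the remaining term. ∎

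**Lemma 2.** *Let $\mathcal K_C$ be the set of functions $\Pi h+c\varphi_0$, where $h$ is a mean-zero function of $x$ and $\lVert h\rVert^2+c^2\le C^2$. Then $\mathcal K_C$ is compact in $L^2(P)$. If random $r_T\in\mathcal K_C$ satisfy $\lVert r_T\rVert=o_{\mathbb P}(1)$, then $\mathbb Gr_T=o_{\mathbb P}(1)$.*

**Proof.** For $a=(h,c)$, put $La:=\Pi h+c\varphi_0$. The formula for $\Pi$ gives $La(O)=\langle a,\zeta_O\rangle$ for a Hilbert-valued $\zeta_O$ with $\mathbb E\lVert\zeta_O\rVert^2<\infty$. Hence $L$ is Hilbert–Schmidt and maps closed balls to compact sets.

Let $(\gamma_j,a_j)$ be an orthonormal eigenbasis of $L^*L$, so that $\sum_j\gamma_j<\infty$ and $\mathbb E\langle\mathbb G\zeta,a_j\rangle^2\le\gamma_j$. If $\lVert a\rVert\le C$ and $\lVert La\rVert\le\eta$, Cauchy–Schwarz gives

$$|\mathbb G(La)|^2\le(1+C^2)\,\eta^2\sum_j\frac{\langle\mathbb G\zeta,a_j\rangle^2}{\gamma_j+\eta^2}.$$

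The right side does not depend on $a$. Its mean is at most $(1+C^2)\sum_j\gamma_j\eta^2/(\gamma_j+\eta^2)$, which vanishes as $\eta\to0$. ∎

**Lemma 3.** *Let $h$ be an admissible mean-zero function of $x$, bounded by a constant, and put $h^\perp:=h-\Pi h$. For every fixed $g\in\Phi$,*

$$\mathbb E\exp\big\{i\,\mathbb Gg+i\,\mathbb Gh^\perp+\lVert h^\perp\rVert^2/2\big\}\to\exp(-\lVert g\rVert^2/2).$$

**Proof.** Let $\mathcal G$ be generated by the records, the seed and the pilot. Let $h_j$ be the function produced when $J$ is replaced by a deterministic value $j=j_T$. It is $\mathcal G$-measurable. Put

$$\Delta_j:=\exp\{i\,\mathbb Gh_j^\perp+\lVert h_j^\perp\rVert^2/2\}-1,$$

which is bounded.

*Step 1: a fixed value of $J$.* Write $g=g_0(V)+u^\top\varphi^\perp$. Given $\mathcal G$, the summands of $\mathbb G(h_j^\perp+u^\top\varphi^\perp)$ are independent and centered. They are dominated by a multiple of $1+|\varphi^\perp|\in L^2(P)$, so the conditional Lindeberg condition holds in probability.

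With $u':=u-\langle h_j,\varphi^\perp\rangle$, the conditional variance is the $\mathbb P_T$-mean of

$$\mathbb E[h_j^2\mid V]-\mathbb E[h_j\mid V]^2+2u'^\top\mathbb E[h_j\varphi^\perp\mid V]+u'^\top\mathbb E[\varphi^\perp\varphi^{\perp\top}\mid V]\,u' .$$

By Lemma 1(a), this equals $\lVert h_j^\perp\rVert^2+|u|^2+o_{\mathbb P}(1)$. Apply the conditional central limit theorem with and without $h_j$. Since $\mathbb Gg_0$ is $\mathcal G$-measurable, we obtain

$$\mathbb E\big[e^{i\mathbb Gg}\Delta_j\big]\to0\quad\text{for every }g\in\Phi.\tag{6}$$

*Step 2: the realized value.* Put $\varphi:=(\varphi_1,\dots,\varphi_k)$. The event $\{J=j_T\}$ states that $\mathbb G\varphi+o_{\mathbb P}(1)$ lies in a deterministic rectangle. Along a subsequence, its endpoints converge in $[-\infty,\infty]$ to those of a rectangle $R$.

The Gaussian limit of $\mathbb G\varphi$ has nonatomic marginals. Therefore $\mathbf 1\{J=j_T\}-\mathbf 1_R(\mathbb G\varphi)\to0$ in $L^1$. Trigonometric polynomials $p$ are dense in $L^1$ of the limit law, so $\lim\mathbb E|\mathbf 1_R-p|(\mathbb G\varphi)$ can be made arbitrarily small.

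Each term of $p(\mathbb G\varphi)e^{i\mathbb Gg}$ is a multiple of $e^{i\mathbb Gg'}$ with $g'\in\Phi$. Thus (6) gives $\mathbb E[\mathbf 1\{J=j_T\}e^{i\mathbb Gg}\Delta_{j_T}]\to0$. Summing over $\mathcal J_T$ and letting $\eta\to0$ in (F) yields $\mathbb E[e^{i\mathbb Gg}\Delta_J]\to0$. The ordinary central limit theorem for $\mathbb Gg$ completes the proof. ∎

**Proof of Theorem 1.** We have $\lVert e\rVert^2\ge\mathbb E_P\,\alpha_0^2\operatorname{Var}(Y\mid X)>0$. Hence $h':=-h/\lVert e\rVert$ is admissible and bounded, and $\Pi e/\lVert e\rVert$ lies in a fixed $\mathcal K_C$. Its limit $g$ lies in the same set, so Lemma 2 gives

$$\mathbb Ge/\lVert e\rVert=\mathbb Gg+\mathbb Gh'^\perp+o_{\mathbb P}(1).$$

Moreover, $\lVert h'^\perp\rVert^2\to1-\lVert g\rVert^2$ in probability. Lemma 3, applied to $tg$ and $th'$, shows that the characteristic function tends to $e^{-t^2/2}$. By Lemma 1(b), the sample variance of $e$ is $\lVert e\rVert^2+o_{\mathbb P}(1)$. ∎

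## Appendix C. Proofs for Section 3

**Proof of Proposition 1.** Put $a_j:=\langle\varphi_0,e_j\rangle$. Then $\langle\varphi_0,\tilde h_j\rangle=\rho_ja_j$, and the rest of $\mathcal S$ is orthogonal to $\Phi$. The projection of $\varphi_0$ onto $\mathcal S$ therefore has squared norm $\sum_j\rho_j^2a_j^2=A$.

The equation $\Pi h=\varphi_0$ is solvable in $\mathcal S$ exactly when $\sum_ja_j^2=1$. In that case its smallest solution is $h^\circ=\sum_j(a_j/\rho_j)\tilde h_j$, with squared norm $1/H$. Any solution $h$ has $\langle h,\varphi_0\rangle=1$, so its best multiple removes the fraction $1/\lVert h\rVert^2\le H$. If there is no solution, then $H=0$ and every reverse calibrated control is orthogonal to $\varphi_0$. ∎

**Proof of Theorem 2.** Let $D(h,\beta)$ be $\hat D(h,\beta)$ with $P$ and $\varphi_j$ in place of $\mathbb P_0$ and $\hat\varphi_j$. Apply Lemma 1(b) to the controls and their pairwise products. Use Cauchy–Schwarz to replace $\hat\varphi_j$ by $\varphi_j$, and the weights $2^{-l}$ to truncate the infinite sum. This gives

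$$\sup_{h\in\mathcal H,\ 0\le\beta\le B}\Big\{|\hat D-D|+\big|\mathbb P_0(h-\beta\hat\varphi_0)^2-\lVert h-\beta\varphi_0\rVert^2\big|\Big\}=o_{\mathbb P}(1).\tag{7}$$

The statement holds along every sequence of models, and hence uniformly over models.

*Part (i).* The quantity $D(h,\beta)$ is a continuous function of $r=\Pi h-\beta\varphi_0\in\Phi$, and it vanishes only at $r=0$. The function $\hat r:=\Pi\hat h-\hat\beta\varphi_0$ lies in the compact set $\mathcal K_{2B}$. By (3) and (7), $D(\hat h,\hat\beta)=o_{\mathbb P}(1)$. Thus $\lVert\hat r\rVert=o_{\mathbb P}(1)$, and Lemma 2 gives $\mathbb G\hat r=o_{\mathbb P}(1)$. With $U:=\mathbb G\varphi_0$,

$$I-\hat\beta U=\mathbb G\hat h^\perp+(1-\hat s^2)_+^{1/2}\xi+o_{\mathbb P}(1).$$

By (7), $\hat s^2=\lVert\hat h^\perp\rVert^2+o_{\mathbb P}(1)$, and by (3), $\hat s^2\le1+\tau_T$. Integrating out $\xi$ therefore gives

$$\mathbb E\,e^{iaU+it(I-\hat\beta U)}=e^{-t^2/2}\,\mathbb E\exp\big\{iaU+it\,\mathbb G\hat h^\perp+t^2\lVert\hat h^\perp\rVert^2/2\big\}+o(1).$$

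Lemma 3 shows that the right side tends to $e^{-(a^2+t^2)/2}$. Finally, (4) gives

$$\frac{\hat\theta-\theta_0}{\widehat{\mathrm{se}}}=c_1U-c_2(I-\hat\beta U)+o_{\mathbb P}(1),$$

and $c_1^2+c_2^2=1$.

*Part (ii).* Choose $\tau_T\to0$ so that the left side of (7) is below $\tau_T$ with probability tending to $1$, uniformly over models. On that event, the pair defining $\beta^\star$ is feasible in (3), so $\hat\beta\ge\beta^\star$.

For $\beta=\sqrt{H/(1-H)}$, we have $\lVert\beta h^\circ-\beta\varphi_0\rVert^2=\beta^2(1/H-1)=1$. Hence $\beta^\star\ge\beta$ under the stated condition. Substitution in (4) gives (5). ∎

## Appendix D. Proofs for Section 4

Put $U_c:=\sqrt n(\bar Y_c-\mu_c)$, $I_c:=\sqrt n\,\bar g_c$ and $\bar U:=k^{-1/2}\sum_cU_c$. The $U_c$ are independent standard normal variables, and the labeled-only estimator has scaled error $\bar U$. Under every model,

$$I_c=\rho_cU_c+\sqrt{1-\rho_c^2}\,\varepsilon_c,\tag{8}$$

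where the $\varepsilon_c$ are independent standard normal variables, independent of all the $U_c$ and $\rho_c$.

The $n-1$ orthonormal within-subgroup contrasts of $(Y,g)$ form standard normal pairs with correlation $\rho_c$. Given the accuracies, these pairs are independent of each other and of all the $U_c$ and $I_c$.

### D.1 Attaining the harmonic mean

Suppose that $k=o(T/\log T)$, and let $L:=\lceil\rho_-^{-1}\log T\rceil$. In each subgroup, form $L$ disjoint blocks of $q:=\lfloor(n-1)/L\rfloor\to\infty$ contrasts. Let $\hat\rho_{c,l}$ be the slope of $g$ on $Y$ through the origin in block $l$. Given the accuracies, these slopes are independent, with mean $\rho_c$ and variance at most $\upsilon:=1/(q-2)$. Define

$$\hat\lambda_c:=\sum_{l=0}^{L}\ \prod_{i=1}^{l}(1-\hat\rho_{c,i}).$$

Its conditional mean is $\{1-(1-\rho_c)^{L+1}\}/\rho_c$, which is within $1/(\rho_-T)$ of $1/\rho_c$. The $l$th product has variance at most $l\upsilon\{(1-\rho_-)^2+\upsilon\}^{l-1}$. Summing standard deviations shows that the conditional variance of $\hat\lambda_c$ is $O(\upsilon)$, uniformly.

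Now condition on all $(\rho_c,U_c,I_c)$. Since $\mathbb EI_c^2\le2$, the mean and variance bounds give

$$k^{-1/2}\sum_c(\hat\lambda_c-1/\rho_c)I_c=o_{\mathbb P}(1).$$

For $\hat\theta:=k^{-1}\sum_c(\bar Y_c-H\hat\lambda_c\bar g_c)$, equation (8) then yields

$$\sqrt T(\hat\theta-\theta_0)=(1-H)\bar U-\frac H{\sqrt k}\sum_c\sqrt{\rho_c^{-2}-1}\;\varepsilon_c+o_{\mathbb P}(1).$$

Given the $U_c$ and $\rho_c$, the second term is centered normal. Its variance converges in probability to $H^2(1/H-1)$. The limit law is therefore normal with variance $(1-H)^2+H(1-H)=1-H$, for every model. Thus $1-H$ is attainable.

### D.2 A general lower bound

Let $C_c$ denote either the contrasts of subgroup $c$, or those contrasts together with $\rho_c$. The second choice gives the analyst more information. We drop the subscript $c$ for a generic subgroup. Expectations without a subscript refer to the clean model.

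**Lemma 4.** *Let functions $t=t_k$ satisfy $\int t\,d\nu=0$ and, for large $k$, $\sup|t|\le k^{1/10}$. Put $\bar\rho:=\mathbb E[\rho\mid C]$ and $\bar t:=\mathbb E[t(\rho)\rho\mid C]$. Suppose that*

$$\mathbb E\bar\rho^2\to a,\qquad\mathbb E\bar\rho\,\bar t\to b,\qquad\mathbb E\bar t^2\to b .$$

*Then every attainable variance is at least $1-a+b$.*

**Proof.** *Step 1: the models.* Put $\tilde U:=U\mathbf 1\{|U|\le\log k\}$. For fixed $s\in\mathbb R$ and large $k$, model $s$ draws each $\rho_c$ independently from

$$\{1+s\,t(\rho)\tilde U_c/\sqrt k\}\,\nu(d\rho).$$

This is a probability law, and its density with respect to $\nu$ tends to $1$ uniformly. The model can therefore be coupled with the clean model as claimed in Theorem 3. Since $\mathbb E\tilde U=0$, the $\rho_c$ are marginally independent draws from $\nu$, so the model is allowed.

*Step 2: removing the means.* Give the $\mu_c$ independent $\mathcal N(0,T^2)$ priors. Under model $s$, the variables $(U_c,\rho_c,C_c,I_c)_c$ are independent of $\mu$. The vector $\bar Y=\mu+U/\sqrt n$ can be replaced by an independent $\mathcal N(0,T^2\,\mathrm{Id})$ vector at a total variation cost of at most $\sqrt k/T\to0$.

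We have $\theta_0=k^{-1}\sum_c\bar Y_c-\bar U/\sqrt T$. An interval for $\theta_0$ thus gives an interval for $\bar U$ based on $\mathcal O$, which consists of $(C_c,I_c)_c$ and independent randomization.

*Step 3: the law of the observations.* Under the clean model, $I$ is standard normal and independent of $(\rho,C)$. Also $U=\rho I+\sqrt{1-\rho^2}\,\varepsilon'$, with $\varepsilon'$ standard normal and independent of $(\rho,C,I)$. Hence

$$\mathbb E[U\mid C,I]=\bar\rho I,\qquad\eta:=\mathbb E[t\tilde U\mid C,I]=\bar tI+o(1)\ \text{ in }L^2 .$$

The variable $\eta$ has mean zero and satisfies $|\eta|\le k^{1/10}\log k$ and $\mathbb E\eta^2\to b$.

The likelihood ratio of $\mathcal O$ under model $s$ is $\prod_c(1+s\eta_c/\sqrt k)$. Taylor expansion and Lindeberg's theorem show that it equals

$$\exp\{sZ_k-s^2b/2+o_{\mathbb P}(1)\},\qquad Z_k:=k^{-1/2}\sum_c\eta_c\to Z\sim\mathcal N(0,b).\tag{9}$$

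The limit has mean $1$. By Le Cam's first lemma, the laws of $\mathcal O$ under model $s$ are contiguous to the clean laws (van der Vaart, 1998, Lemma 6.4).

*Step 4: the sampling error given the observations.* Under model $s$ and given $\mathcal O$, the $U_c$ are independent. Their conditional densities are $1+o(1)$ times the clean ones, uniformly. Their average conditional variance therefore tends to $1-a>0$, and their average conditional third absolute moment is bounded in probability.

Put $\kappa:=\operatorname{Cov}(U,t\tilde U\mid C,I)$ under the clean model. Direct calculation gives

$$\mathbb E_s[U\mid C,I]=\bar\rho I+\frac{s\kappa/\sqrt k}{1+s\eta/\sqrt k}.$$

Under the clean model, $\rho$ and $U$ are independent, so $\mathbb E[tU\tilde U]=0$. Hence $\mathbb E\kappa=-\mathbb E[\bar\rho I\eta]\to-b$. Also $\mathbb E\kappa^2=O(k^{1/5})$. Chebyshev's inequality and the bound on $\eta$ give

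$$\frac1k\sum_c\frac{\kappa_c}{1+s\eta_c/\sqrt k}\to-b$$

in probability, first under the clean model and then under model $s$ by contiguity. With $S:=k^{-1/2}\sum_c\bar\rho_cI_c$, the Berry–Esseen theorem shows that, under model $s$,

$$\bar U-S\ \text{ given }\ \mathcal O\ \to\ \mathcal N(-sb,\,1-a)\tag{10}$$

in Kolmogorov distance, in probability.

*Step 5: coverage.* Let $v$ be attainable, and let $M$ be the midpoint of the resulting interval for $\bar U$. By contiguity, its half-length is at most $z\sqrt v$ with probability tending to $1$ under every model $s$. Define

$$G(x):=\mathbb P\big(|x-\mathcal N(0,1-a)|\le z\sqrt v\big),\qquad G(\pm\infty):=0.$$

By (10), the coverage under model $s$ is at most $\mathbb E_sG(M-S+sb)+o(1)$.

Along a subsequence, $(Z_k,M-S)$ converges under the clean model to some $(Z,D)$ with $D\in[-\infty,\infty]$. Le Cam's third lemma (van der Vaart, 1998, Theorem 6.6) and (9) give

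$$0.95\le\mathbb E\big[e^{sZ-s^2b/2}\,G(D+sb)\big]\quad\text{for every }s.$$

Integrate over $s\sim\mathcal N(0,\omega^2)$. After weighting by the exponential factor, $s$ given $(Z,D)$ is normal with variance $1/(b+\omega^{-2})$. Among intervals of a given length, a normal law gives most mass to the centered one. Therefore

$$0.95\le\mathbb P\Big(\Big|\mathcal N\Big(0,\ 1-a+\frac{b^2}{b+\omega^{-2}}\Big)\Big|\le z\sqrt v\Big).$$

Letting $\omega\to\infty$ proves that $v\ge1-a+b$. ∎

**Proof of Theorem 3(i) and (iii).** Include $\rho_c$ in $C_c$, and take $t(\rho):=1-H/\rho^2$. This function is bounded and has $\nu$-mean zero. We have $\bar\rho=\rho$ and $\bar t=t\rho$, with

$$\int\rho^2t\,d\nu=\int\rho^2t^2\,d\nu=A-H.$$

Lemma 4 applies with $a=A$ and $b=A-H$, and gives $v\ge1-H$. Together with Section D.1, this proves (i).

The estimator in (iii) has scaled error $\bar U-S$, so (10) proves (iii). ∎

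### D.3 The threshold

**Proof of Theorem 3(ii).** Now $C_c$ consists of the contrasts alone. Write $p_\rho$ for their density and $\bar p:=\int p_\rho\,d\nu$. Suppose that $\nu\ge c_0\,\mathrm{Leb}$ on $[r_1,r_2]\subset(0,1/5]$, and put $w:=r_2-r_1$. We construct a perturbation that the contrasts cannot detect.

*Step 1: the perturbation.* For an integer $L\ge1$, define on $[r_1,r_2]$

$$R(\rho):=(\rho-r_1)^L(r_2-\rho)^L,\qquad\psi(\rho):=\frac{R^{(L)}(\rho)}{L!\int x^{-L-1}R(x)\,dx}.$$

Integrating by parts $L$ times gives $\int\psi(\rho)\rho^{-1}\,d\rho=1$. For smooth $F$, it also gives

$$\Big|\int F\psi\Big|\le r_2^{L+1}\,\frac{\int|F^{(L)}|\,R}{L!\int R}.\tag{11}$$

Rodrigues' formula and the bound $|P_L|\le1$ for Legendre polynomials give $|R^{(L)}|\le L!\,w^L$. The beta integral gives $\int R\ge w^{2L+1}/\{(2L+1)4^L\}$. Hence $\sup|\psi|\le C_1^L$, where $C_1$ depends only on the interval.

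Define $\chi$ by $\chi(\rho)\,\rho\,\nu(d\rho)=\psi(\rho)\,d\rho$, and put $t:=1-\chi$. Then $\int t\,d\nu=0$ and $\sup|\chi|\le C_1^L/(c_0r_1)$. Take $L:=\lfloor\epsilon\log k\rfloor$, with $\epsilon>0$ so small that $\sup|t|\le k^{1/10}$ for large $k$.

*Step 2: the perturbation is invisible.* We have $\bar\rho-\bar t=\bar p^{\,-1}\int p_\rho\,\psi(\rho)\,d\rho$. Jensen's inequality gives $1/\bar p\le(c_0w^2)^{-1}\int_{r_1}^{r_2}p_x^{-1}\,dx$. Therefore

$$\mathbb E(\bar\rho-\bar t)^2\le\frac1{c_0w}\sup_{x\in[r_1,r_2]}\int\frac{\big(\int p_\rho\,\psi(\rho)\,d\rho\big)^2}{p_x}.\tag{12}$$

After a rotation, one contrast pair $(u_1,u_2)$ has density

$$\frac1{2\pi\sqrt{1-\rho^2}}\exp\Big\{-\frac{u_1^2}{2(1+\rho)}-\frac{u_2^2}{2(1-\rho)}\Big\}.$$

This expression is analytic in $\rho$ on the unit disc.

For complex $\zeta$ with $|\zeta|\le1/2$, we have $\operatorname{Re}(1\pm\zeta)^{-1}\ge2/3$. For $0<x\le1/5$, we have $\{2(1\pm x)\}^{-1}\le5/8$. Since $2/3>5/8$, there is an absolute constant $C_2$ such that

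$$\int|p_\zeta|^2/p_x\le C_2^{2n}.$$

Apply Cauchy's formula on circles of radius $3/10$ around each $\rho\in[r_1,r_2]$. These circles lie in $\{|\zeta|\le1/2\}$. Combined with (11) and Minkowski's inequality, this gives

$$\Big\{\int\frac{\big(\int p_\rho\,\psi(\rho)\,d\rho\big)^2}{p_x}\Big\}^{1/2}\le\Big(\frac{1/5}{3/10}\Big)^LC_2^{\,n}=(2/3)^LC_2^{\,n}.$$

If $k\ge CT/\log T$, then $n\le C^{-1}\log T$ and $\log k\ge\frac12\log T$ for large $T$. For $C$ large enough, the last bound tends to zero, and so does (12).

*Step 3: conclusion.* Along a subsequence, $\mathbb E\bar\rho^2$ converges to some $a$. Since $\bar\rho-\bar t\to0$ in $L^2$, Lemma 4 applies with $b=a$. It gives $v\ge1$, and the labeled-only interval attains this value. ∎

**Proof of Remark 2.** Replace the covariates by an identifier, drawn uniformly from $T^3$ values in each subgroup. Attach independent standard normal values $(W_1,W_2)$ to the identifiers through a table that is known to the model. Let the analyst see the sampled identifiers and the entire function $g$.

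Average over the table. With probability tending to $1$, the sampled identifiers are distinct. The labeled pairs then have the same law as before, and the unsampled values of $g$ are independent standard normal noise. The population mean differs from $k^{-1}\sum_c\mu_c$ by $O_{\mathbb P}(T^{-3/2})$. An interval whose guarantees hold uniformly over tables therefore gives a randomized interval in the original experiment with the same limiting coverage and length. ∎
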